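\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathpartir,tikz-cd,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\newcommand{\CaTT}{\mathsf{CaTT}}
\newcommand{\MCaTT}{\mathsf{MCaTT}}
\newcommand{\Syn}[1]{\mathcal{S}_{#1}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ob}{\mathsf{o}}
\newcommand{\pt}{\texttt{()}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rl}[1]{\textup{(\textsc{#1})}}

\title{Monoidal weak $\omega$-categories\\through a conservativity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
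  Benjamin has introduced a type theory $\MCaTT$ for monoidal weak
  $\omega$-categories, and has proved that its models are equivalent to the
  models of the theory $\CaTT$ that have a single $0$-cell. We give a short
  proof of this theorem. Up to notation, $\MCaTT$ is $\CaTT$ extended with one
  constant and one equation. This extension is conservative over the contexts
  that declare exactly one $0$-cell, because the constant can be replaced by
  that variable. One induction on contexts, used once in each theory, then
  gives both the coreflective adjunction between the syntactic categories and
  the equivalence between the models, with the same functors as in the
  original statement.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\bigskip

A weak $\omega$-category has cells in all dimensions, and compositions whose
laws hold up to higher cells. Globular definitions of this structure have been
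given by Batanin~\cite{batanin}, Leinster~\cite{leinster} and
Maltsiniotis~\cite{maltsiniotis}. Finster and Mimram~\cite{catt} have presented
it by a dependent type theory, $\CaTT$, whose models were identified with the
$\omega$-categories of Maltsiniotis in~\cite{bfm}.

\paragraph{Monoidal categories.}
By a principle of Baez and Dolan~\cite{baezdolan}, a monoidal $\omega$-category
should be the same as an $\omega$-category with one $0$-cell, with dimensions
shifted by one. Benjamin~\cite{mcatt} has designed a type theory $\MCaTT$ on
this principle, following variants given in his thesis~\cite{thesis}. He relates
it to $\CaTT$ by two translations, the desuspension $\dn$ and the reduced
suspension $\up$. His main theorem says that they induce an equivalence between
the models of $\MCaTT$ and the models of $\CaTT$ with one $0$-cell. We reprove
it as Theorem~\ref{thm:models}, and recover on the way his coreflective
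adjunction $\up\dashv\dn$ (Theorem~\ref{thm:adjunction}).

\paragraph{Relation to earlier work.}
The only earlier proof of this statement that we know is the one
of~\cite{mcatt}; we always refer to its arXiv version. There, both translations
are defined by recursion on the syntax, and are shown in turn to commute with
substitution, to preserve derivability, and to admit a unit and a counit
satisfying the zigzag identities. This takes eight mutual inductions on the
syntax and five inductions on contexts.

We use one induction on derivations and one on contexts. The verifications about
$\dn$ disappear once the two theories are written with the same symbols, since
$\dn$ becomes an inclusion. The main saving concerns $\up$. We show that the
inclusion is bijective on the substitutions out of a context with one $0$-cell
(Lemma~\ref{lemma:conservative}), so that the action of $\up$ on substitutions,
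its functoriality and the adjunction all follow from a uniqueness property.
Moreover, the counit and the inverse of the unit are the same substitution, read
in two theories, and a single statement (Lemma~\ref{lemma:collapse}) deals with
both.

The theory $\MCaTT$, the two functors and the counit are due to Benjamin. For a
set-valued model of $\CaTT$, Lemma~\ref{lemma:collapse} is the last step of his
proof; we adapt his induction, and notice that it also applies to the identity
functor of the syntactic category of $\MCaTT$. Trading a constant for a variable
is a classical device of logic, which underlies Lambek's functional
completeness~\cite{lambek,hermidajacobs}. A conservativity result for a
different extension of $\CaTT$ appears in~\cite{icatt}. No result
of~\cite{mcatt} is used in our proofs.

\paragraph{Plan of the paper.}
Section~\ref{sec:theories} recalls the two theories and their models.
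Section~\ref{sec:syntactic} proves the two lemmas and compares the syntactic
categories. Section~\ref{sec:models} deduces the equivalence between the models.

\section{Type theories for plain and monoidal $\omega$-categories}
\label{sec:theories}

\subsection{The type theory $\CaTT$}

\paragraph{Expressions.}
A \emph{type} is either the base type $\ob$ of $0$-cells, usually written
$\star$, or an \emph{arrow type} $t\to_A u$, with $A$ a type and $t,u$ terms. A
\emph{term} is either a variable or an expression $c[\gamma]$, with $c$ a
constructor and $\gamma$ a substitution. A \emph{substitution} is a list
$\langle x_1\mapsto t_1,\dots,x_n\mapsto t_n\rangle$ and a \emph{context} is a
list $(x_1:A_1,\dots,x_n:A_n)$. We write $x[\gamma]$ for the term that $\gamma$
assigns to $x$, and we set
\begin{align*}
  \ob[\gamma]&=\ob
  & (t\to_Au)[\gamma]&=t[\gamma]\to_{A[\gamma]}u[\gamma]\\
  c[\delta][\gamma]&=c[\delta\circ\gamma]
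  & \langle x_i\mapsto t_i\rangle_i\circ\gamma
    &=\langle x_i\mapsto t_i[\gamma]\rangle_i
\end{align*}
The names of the variables declared in a context are immaterial, and we choose
them fresh whenever needed.

\paragraph{Constructors.}
The constructors are the operations $\mathsf{op}_{\Theta,B}$ and the coherences
$\mathsf{coh}_{\Theta,B}$, indexed by a pasting context $\Theta$ and a type $B$
subject to side conditions~\cite{catt,mcatt}. We write $\Theta_c$ and $B_c$ for
the indices of a constructor $c$. They are part of its name, and no operation on
expressions acts on them. We need only the following part of the definition:
\emph{$\Theta_c$ is a valid context of $\CaTT$, and $B_c$ is an arrow type of
  $\CaTT$ valid in $\Theta_c$}. A similar abstraction over the constructors is
made in~\cite{formalisation}.

\paragraph{Rules.}
Valid contexts, types, terms and substitutions are given by the following rules,
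where $x$ is not declared in $\Gamma$ in \rl{ce} and \rl{se}.
\begin{mathpar}
  \inferrule{ }{\varnothing\vdash}\;\rl{ec}
  \and
  \inferrule{\Gamma\vdash A}{\Gamma,x:A\vdash}\;\rl{ce}
  \and
  \inferrule{\Delta\vdash}{\Delta\vdash\ob}\;\rl{base}
  \and
  \inferrule{\Delta\vdash A\\\Delta\vdash t:A\\\Delta\vdash u:A}
  {\Delta\vdash t\to_Au}\;\rl{arr}
  \and
  \inferrule{\Delta\vdash\\(x:A)\in\Delta}{\Delta\vdash x:A}\;\rl{var}
  \and
  \inferrule{\Delta\vdash\gamma:\Theta_c}
  {\Delta\vdash c[\gamma]:B_c[\gamma]}\;\rl{cons}
  \and
  \inferrule{\Delta\vdash}{\Delta\vdash\langle\rangle:\varnothing}\;\rl{es}
  \and
  \inferrule{\Delta\vdash\gamma:\Gamma\\\Gamma\vdash A\\\Delta\vdash t:A[\gamma]}
  {\Delta\vdash\langle\gamma,x\mapsto t\rangle:(\Gamma,x:A)}\;\rl{se}
\end{mathpar}

\subsection{The type theory $\MCaTT$}

\paragraph{Unit type.}
The theory $\MCaTT$ has the same constructors and all the above rules. It has in
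addition a constant $\pt$, with $\pt[\gamma]=\pt$, and three rules that make
$\ob$ a unit type:
\begin{mathpar}
  \inferrule{\Delta\vdash}{\Delta\vdash\pt:\ob}\;\rl{unit}
  \and
  \inferrule{\Delta\vdash t:\ob}{\Delta\vdash t\equiv\pt}\;(\eta)
  \and
  \inferrule{\Delta\vdash t:A\\\Delta\vdash A\equiv B}{\Delta\vdash t:B}\;\rl{conv}
\end{mathpar}
Here the \emph{definitional equality} $\equiv$ is the congruence generated by
$(\eta)$. It never relates $\ob$ to an arrow type, and \rl{cons} only produces
terms of arrow type. Hence, in both theories,
\begin{equation}\label{eq:base}
  \text{a term of type $\ob$ is either $\pt$ or a variable declared with type $\ob$.}
\end{equation}

\paragraph{Notations.}
This is the theory of~\cite[Section~2.2]{mcatt}. In that article, the symbols
$\star$, $\mathsf{op}$, $\mathsf{coh}$ of $\CaTT$ are renamed $\mathbf 1$,
$\mathsf{mop}$, $\mathsf{mcoh}$ in $\MCaTT$, and the desuspension $\dn$ is this
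renaming. Accordingly, the rule \rl{cons} of $\MCaTT$ is stated there with
$\dn\Theta_c$ and $\dn B_c$. We do not rename. The objects of a monoidal
category are the terms of type $\pt\to_\ob\pt$.

\subsection{Syntactic categories and models}

\paragraph{Syntactic category.}
Let $T$ be either theory. Its \emph{syntactic category} $\Syn T$ has the valid
contexts as objects and the substitutions $\Delta\vdash\gamma:\Gamma$ as
morphisms $\Delta\to\Gamma$, both up to definitional equality in the case of
$\MCaTT$. This definition presupposes the usual structural properties of a type
theory~\cite{dybjer,hofmann}, which we take for granted as in~\cite{mcatt}:
judgments are stable under weakening, substitution and definitional equality,
and substitutions act functorially.

The empty context is terminal. For a type $\Gamma\vdash A$, we write
$\pi:(\Gamma,x:A)\to\Gamma$ for the projection. By \rl{se}, a morphism into
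$(\Gamma,x:A)$ is a morphism $\gamma$ into $\Gamma$ together with a term of type
$A[\gamma]$. Thus for every $\gamma:\Delta\to\Gamma$ the following square, in
which $\gamma^+=\langle\gamma,x\mapsto x\rangle$, is a pullback.
\[
  \begin{tikzcd}
    (\Delta,x:A[\gamma])\ar[r,"\gamma^+"]\ar[d,"\pi"'] & (\Gamma,x:A)\ar[d,"\pi"]\\
    \Delta\ar[r,"\gamma"'] & \Gamma
  \end{tikzcd}
\]
We call it the \emph{display square} of $\gamma$ and $A$. We write $D^0$ for the
context $(\bullet:\ob)$, where $\bullet$ is a variable.

\begin{defi}
  A \emph{model} of $T$ is a functor $\Syn T\to\Set$ that preserves the terminal
  object and sends display squares to pullbacks. Models and natural
  transformations form a category $\Mod(\Syn T)$. We write
  $\Mod_\bullet(\Syn\CaTT)$ for the full subcategory of the models $F$ of
  $\CaTT$ whose set of $0$-cells $F(D^0)$ is a singleton.
\end{defi}

\paragraph{The desuspension functor.}
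A derivation in $\CaTT$ is a derivation in $\MCaTT$, and substitution is
computed by the same formulas in both theories. The inclusion is therefore a
functor
\[
  \dn:\Syn\CaTT\to\Syn\MCaTT
\]
that preserves the empty context and the display squares. We often leave it
implicit on contexts. By \rl{unit} and $(\eta)$, the context $D^0$ is terminal
in $\Syn\MCaTT$.

\section{Comparison of the syntactic categories}
\label{sec:syntactic}

\subsection{Conservativity over reduced contexts}

We call a valid context of $\CaTT$ \emph{reduced} if it declares exactly one
variable of type $\ob$, which we then name $\bullet$. For a type, term or
substitution $e$ of $\MCaTT$, let $e^\bullet$ be the expression of $\CaTT$
obtained by writing $\bullet$ in place of every $\pt$.

\begin{lemma}\label{lemma:conservative}
  Let $\Delta$ be a reduced context and $\Theta$ a valid context of $\CaTT$. Let
  $e$ be a type in $\Delta$, a term in $\Delta$, or a substitution
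  $\Delta\to\Theta$, valid in $\MCaTT$. Then $e^\bullet$ is the only expression
  of $\CaTT$ definitionally equal to $e$, and it is valid in $\CaTT$. In
  particular, the map
  \[
    \dn:\Syn\CaTT(\Delta,\Theta)\to\Syn\MCaTT(\dn\Delta,\dn\Theta)
  \]
  is a bijection.
\end{lemma}
\begin{proof}
  By~\eqref{eq:base}, definitional equality in $\Delta$ is generated by the
  single equation $\bullet\equiv\pt$. Hence $e\equiv e^\bullet$, and
  $e\equiv e'$ implies $e^\bullet=(e')^\bullet$. The replacement fixes the
  expressions of $\CaTT$, so the first claim follows.

  For the second, we show that if $\Delta\vdash A$, $\Delta\vdash t:A$ or
  $\Delta\vdash\gamma:\Theta$ is derivable in $\MCaTT$, then respectively
  $\Delta\vdash A^\bullet$, $\Delta\vdash t^\bullet:A^\bullet$ or
  $\Delta\vdash\gamma^\bullet:\Theta$ is derivable in $\CaTT$. We argue by
  induction on the derivation, with $\Delta$ fixed and $\Theta$ ranging over the
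  valid contexts of $\CaTT$.
  \begin{itemize}
  \item For \rl{base}, \rl{var} and \rl{es}, the conclusion contains no $\pt$.
    It holds in $\CaTT$ by the same rule, since $\Delta$ is valid there.
  \item For \rl{unit}, we need $\Delta\vdash\bullet:\ob$, which is given by
    \rl{var}.
  \item For \rl{conv}, we have $A^\bullet=B^\bullet$, so the induction
    hypothesis is the required judgment.
  \item For \rl{arr}, we apply the same rule to the induction hypotheses.
  \item For \rl{cons} and \rl{se}, the rule involves a substitution
    $\Delta\vdash\gamma:\Theta'$ and a type $B$ in $\Theta'$, where
    $(\Theta',B)=(\Theta_c,B_c)$ in the first case and $\Theta=(\Theta',x:B)$ in
    the second. In both cases $\Theta'$ and $B$ are valid in $\CaTT$. So the
    induction hypothesis applies to $\gamma$, and
    $(B[\gamma])^\bullet=B[\gamma^\bullet]$ because $B$ contains no $\pt$. We
    conclude again by applying the same rule to the induction hypotheses.
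    \qedhere
  \end{itemize}
\end{proof}

\subsection{Collapsing the $0$-cells of a context}

Let $T$ be either theory. To each object $\Gamma$ of $\Syn T$ we associate a
reduced context $\up\Gamma$ and a morphism $\rho_\Gamma:\up\Gamma\to\Gamma$ of
$\Syn T$, which sends the variables of type $\ob$ to $\bullet$ and fixes the
others. Writing $\up A=(A[\rho_\Gamma])^\bullet$ for any type $\Gamma\vdash A$,
we set
\begin{align*}
  \up\varnothing&=D^0
  & \rho_\varnothing&=\langle\rangle\\
  \up(\Gamma,x:\ob)&=\up\Gamma
  & \rho_{(\Gamma,x:\ob)}&=\langle\rho_\Gamma,x\mapsto\bullet\rangle\\
  \up(\Gamma,x:A)&=(\up\Gamma,x:\up A)
  & \rho_{(\Gamma,x:A)}&=\rho_\Gamma^+ \qquad\text{if $A$ is an arrow type.}
\end{align*}
The last line makes sense because $\up A$ is the unique valid type of $\CaTT$ in
$\up\Gamma$ that is equal to $A[\rho_\Gamma]$ in $T$. This is trivial for
$T=\CaTT$, and is Lemma~\ref{lemma:conservative} for $T=\MCaTT$. If $A$ is an
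arrow type then so is $\up A$, and the new context is again reduced. Since the
clauses do not depend on $T$, every context $\Theta$ of $\CaTT$ satisfies
\begin{equation}\label{eq:same}
  \up\dn\Theta=\up\Theta
  \qquad\text{and}\qquad
  \rho_{\dn\Theta}=\dn\rho_\Theta .
\end{equation}

\begin{lemma}\label{lemma:collapse}
  Let $H$ be a functor from $\Syn T$ to any category. If $H$ sends display
  squares to pullbacks and inverts $D^0\to\varnothing$, then it inverts every
  $\rho_\Gamma$.
\end{lemma}
\begin{proof}
  We proceed by induction on the context, using that a pullback of an
  isomorphism is an isomorphism.
  \begin{itemize}
  \item The morphism $\rho_\varnothing$ is $D^0\to\varnothing$.
  \item The projection $\pi:(\Gamma,x:\ob)\to\Gamma$ is opposite to
    $D^0\to\varnothing$ in a display square, so $H$ inverts it. Since
    $\pi\circ\rho_{(\Gamma,x:\ob)}=\rho_\Gamma$, it also inverts
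    $\rho_{(\Gamma,x:\ob)}$.
  \item For an arrow type $A$, the morphism $\rho_{(\Gamma,x:A)}=\rho_\Gamma^+$
    is opposite to $\rho_\Gamma$ in a display square, so $H$ inverts it.
    \qedhere
  \end{itemize}
\end{proof}

\subsection{The reduced suspension functor}

\begin{thm}\label{thm:adjunction}
  The assignment $\up$ extends to a functor $\Syn\MCaTT\to\Syn\CaTT$, for which
  the morphisms $\rho$ form a natural isomorphism $\dn\up\Rightarrow\id$ in
  $\Syn\MCaTT$ and a natural transformation $\up\dn\Rightarrow\id$ in
  $\Syn\CaTT$. This functor is left adjoint to $\dn$, with invertible unit
  $\rho^{-1}$ and counit $\rho$.
\end{thm}
\begin{proof}
  As $D^0$ is terminal in $\Syn\MCaTT$, Lemma~\ref{lemma:collapse} applies to
  the identity functor of this category, so each $\rho_\Gamma$ is invertible
  there. For $\gamma:\Gamma'\to\Gamma$ in $\Syn\MCaTT$,
  Lemma~\ref{lemma:conservative} then gives a unique morphism
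  $\up\gamma:\up\Gamma'\to\up\Gamma$ of $\Syn\CaTT$ such that
  \begin{equation}\label{eq:natural}
    \rho_\Gamma\circ\dn\up\gamma=\gamma\circ\rho_{\Gamma'} .
  \end{equation}
  By uniqueness $\up$ is a functor, and~\eqref{eq:natural} is the naturality of
  $\rho$ in $\Syn\MCaTT$. For $f:\Theta'\to\Theta$ in $\Syn\CaTT$,
  equations~\eqref{eq:same} and~\eqref{eq:natural} show that
  $\rho_\Theta\circ\up\dn f$ and $f\circ\rho_{\Theta'}$ have the same image
  under $\dn$. Their domain is reduced, so they are equal by
  Lemma~\ref{lemma:conservative}. This is the naturality of $\rho$ in
  $\Syn\CaTT$. By the same lemma, $f\mapsto\dn f\circ\rho_\Gamma^{-1}$ is a
  natural bijection
  \[
    \Syn\CaTT(\up\Gamma,\Theta)\cong\Syn\MCaTT(\Gamma,\dn\Theta).
  \]
  It sends $\id_{\up\Gamma}$ to $\rho_\Gamma^{-1}$ and $\rho_\Theta$ to
  $\id_{\dn\Theta}$, which identifies the unit and the counit.
\end{proof}

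\begin{rem}\label{rem:same}
  The functor $\up$ is exactly the reduced suspension
  of~\cite[Section~3.2]{mcatt}, where $\rho_\Theta$ is written $\bullet_\Theta$.
  That operation is defined on contexts by our three clauses, and on types and
  terms by the recursion
  \begin{mathpar}
    \up\ob=\ob \and
    \up(t\to_Au)=\up t\to_{\up A}\up u \and
    \up\pt=\bullet \and
    \up x=x \and
    \up(c[\gamma])=c[\rho_{\Theta_c}\circ\up\gamma]
  \end{mathpar}
  in which $x$ has arrow type, variables of type $\ob$ being first rewritten to
  $\pt$. The substitution $\up\gamma$ sends $\bullet$ to $\bullet$, and each
  variable $x$ of arrow type to $\up(x[\gamma])$. Our construction satisfies
  this recursion if we set $\up t=(t[\rho_\Gamma])^\bullet$ for a term in
  $\Gamma$, as we did for types. The first four equations are immediate. By
  Lemma~\ref{lemma:conservative}, applied to each component,
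  \eqref{eq:natural} gives the equality of expressions
  $\rho_\Gamma\circ\up\gamma=(\gamma\circ\rho_{\Gamma'})^\bullet$. For
  $\Gamma=\Theta_c$ this is the fifth equation, and at a variable $x$ of arrow
  type it reads $x[\up\gamma]=\up(x[\gamma])$. Lastly
  $\bullet[\up\gamma]=\bullet$ by~\eqref{eq:base}.
\end{rem}

\section{Models of the theory $\MCaTT$}
\label{sec:models}

We write $\dn^*G=G\dn$ and $\up^*F=F\up$ for precomposition with the two
functors.

\begin{thm}\label{thm:models}
  Precomposition gives mutually quasi-inverse equivalences of categories
  \[
    \dn^*:\Mod(\Syn\MCaTT)\to\Mod_\bullet(\Syn\CaTT)
    \qquad\text{and}\qquad
    \up^*:\Mod_\bullet(\Syn\CaTT)\to\Mod(\Syn\MCaTT).
  \]
\end{thm}
\begin{proof}
  Let $G$ be a model of $\MCaTT$. The functor $\dn$ preserves the empty context
  and the display squares, and sends $D^0$ to a terminal object, so $G\dn$ lies
  in $\Mod_\bullet(\Syn\CaTT)$. Theorem~\ref{thm:adjunction} gives an
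  isomorphism
  \[
    G\rho:G\dn\up\cong G .
  \]
  Let $F$ be in $\Mod_\bullet(\Syn\CaTT)$. It sends $D^0\to\varnothing$ to a map
  between singletons, so Lemma~\ref{lemma:collapse} gives an isomorphism
  \[
    F\rho:F\up\dn\cong F .
  \]
  These isomorphisms are obtained by whiskering, hence are natural in $G$ and in
  $F$.

  It remains to check that $F\up$ is a model. The set $F\up\varnothing=F(D^0)$
  is a singleton. Let $Q$ be the display square of a morphism
  $\gamma:\Gamma'\to\Gamma$ and a type $\Gamma\vdash A$ in $\MCaTT$, and let
  $Q'$ be the display square of $\up\gamma$ and $\up A$ in $\CaTT$. The diagram
  \[
    \begin{tikzcd}
      \up\Gamma'\ar[r,"\dn\up\gamma"]\ar[d,"\rho_{\Gamma'}"']
      & \up\Gamma\ar[d,"\rho_\Gamma"]
      & (\up\Gamma,x:\up A)\ar[l,"\pi"']\ar[d,"\rho_\Gamma^+"]\\
      \Gamma'\ar[r,"\gamma"'] & \Gamma & (\Gamma,x:A)\ar[l,"\pi"]
    \end{tikzcd}
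  \]
  commutes in $\Syn\MCaTT$. Its vertical maps are invertible, the right one
  being a pullback of the middle one. The pullback squares of the two rows,
  namely $\dn Q'$ and $Q$, are therefore isomorphic. Hence
  $F\up Q\cong F\up\dn Q'\cong FQ'$, and this last square is a pullback because
  $F$ is a model.
\end{proof}

\section{Conclusion}

The equivalence rests on one syntactic fact: in a reduced context, $\CaTT$
already has exactly one term of type $\ob$, so making $\ob$ a unit type changes
nothing there. Pasting contexts and side conditions play no part.

\paragraph{Other constructors.}
The proof applies as it stands to any theory given by the rules of
Section~\ref{sec:theories}, provided that each constructor $c$ comes with a
valid context $\Theta_c$ and a valid arrow type $B_c$ in that context.

\paragraph{Iterating the construction.}
The method does not extend directly to $\omega$-categories with one $0$-cell and
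one $1$-cell. Every nonempty context of $\CaTT$ has infinitely many $1$-cells,
built by composing identities, so there is no analogue of a reduced context.
This is the obstruction anticipated in~\cite[Section~4.3]{mcatt}.

\end{document}
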